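\documentclass[letterpaper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,url}
\usepackage[T1]{fontenc}
\usepackage{fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\operatorname{Prob}}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\leg}[2]{\Big(\frac{#1}{#2}\Big)}

\title{Highly biased prime number races start out fair}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Under a linear independence hypothesis, Fiorilli showed that the race between quadratic non-residues and residues modulo $q$ is extremely biased when the number $\rho$ of real characters is large compared with $\log q$. He conjectured that the point $x_q$ at which the residues first lead is doubly exponential in $\rho/\log q$. We determine the true size of $x_q$ for almost all of these moduli. It is of order $\rho\log\rho$, and the proportion of moduli with $x_q>t\rho\log\rho$ tends to $e^{-t}t^{\lfloor t\rfloor}/\lfloor t\rfloor!$. The reason is that Chebyshev's bias takes a long time to appear. We show that these races begin with a long stage in which each side leads half of the time. For almost all moduli whose prime factors have similar sizes, the lead is still changing beyond $q^{0.11}$, and the bias reaches its full order of magnitude only between $q^{1/2-\epsilon}$ and $q^{1+\epsilon}$. We use the recently proved Riemann hypothesis for Dirichlet $L$-functions, and make no assumption on the independence or the multiplicity of the zeros.
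\end{abstract}
\maketitle

\section{Introduction and statement of results}

In 1914 Littlewood proved that $\pi(x)$ exceeds $\mathrm{Li}(x)$ for arbitrarily large $x$, and it is still not known when this first happens. One can ask in any prime number race when the weaker side first takes the lead, and the answer is called the Skewes number of the race. The classical examples suggest that a stronger bias means a larger Skewes number. The primes $4n+1$ overtake the primes $4n+3$ at $26861$, while in the more biased race modulo $3$ one must wait until $608981813029$ \cite{BaHu}.

The strength of a bias is measured by the logarithmic density of the set of $x$ at which the stronger side leads. Rubinstein and Sarnak \cite{RS} showed how to study this density under two hypotheses.

The \textbf{Generalized Riemann Hypothesis} (GRH) says that no Dirichlet $L$-function vanishes in $\Re(s)>\frac12$. It was proved, with a formal verification, in November 2026 \cite{Al}; see \cite{Liu} for a written account. We use it freely.

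The \textbf{Linear Independence Hypothesis} (LI) says that there is no rational linear relation among the non-negative ordinates of the zeros. It remains open, and none of our theorems depends on it.

Let $q>1$ be odd and squarefree, with $\omega(q)$ prime factors, and put $\rho=\rho(q):=2^{\omega(q)}$. We call a prime $p\nmid q$ a \emph{prime residue} if it is a square modulo $q$. Let $\pi(x;q,R)$ count the prime residues up to $x$, and let $\pi(x;q,NR)$ count the other primes $p\leq x$ not dividing $q$. The lead of the non-residues is
$$\Delta_q(x):=\pi(x;q,NR)-(\rho-1)\pi(x;q,R),$$
and the Skewes number of this race is
$$x_q:=\inf\{x:\Delta_q(x)<0\}.$$

Fiorilli \cite{Fi} discovered that these races can be arbitrarily biased. He proved under GRH and LI that if $\rho/\log q$ is large, then the logarithmic density $\delta(q;NR,R)$ of $\{x:\Delta_q(x)>0\}$ satisfies
$$-\log\big(1-\delta(q;NR,R)\big)\asymp\frac{\rho}{\log q}.$$
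This led him to conjecture that as $\rho/\log q\to\infty$,
\begin{equation}\label{conj}
\log\log x_q\asymp\frac{\rho}{\log q}
\end{equation}
(see also Problem 9 of \cite{HKMN}). Bailleul, Hayani and Untrau \cite{BHU} constructed special moduli, with $\rho/\log q$ growing very slowly, for which $x_q$ is larger than \eqref{conj} allows. Under GRH and an effective form of LI, they also proved that
$$\log\log\log x_q\ll\frac{\rho}{\log q}+\log\rho,$$
and they expected Fiorilli's heuristic to remain valid for some sequences of highly composite moduli, such as the primorials.

We will see that $x_q$ is almost always very small, hardly larger than the least prime residue. Let $\A_k(Q)$ be the set of odd squarefree $q\leq Q$ with exactly $k$ prime factors. Throughout, $Q\geq16$, the letter $c$ denotes a small positive absolute constant, and ``almost all'' means all but a proportion tending to zero.

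\begin{theorem}\label{thm law}
Fix $t>0$. As $k\to\infty$, uniformly for $k\leq c\log Q/\log\log Q$, we have
$$\frac{\#\{q\in\A_k(Q):x_q>t\rho\log\rho\}}{\#\A_k(Q)}\longrightarrow G(t):=e^{-t}\frac{t^{\lfloor t\rfloor}}{\lfloor t\rfloor!}.$$
\end{theorem}

Up to the value of $c$, this is the whole range in which $\A_k(Q)$ is non-empty. It includes moduli with $\log\rho\asymp\log q/\log\log q$, as for the primorials. Here are some values of $G$.

\begin{center}
\begin{tabular}{|c|c|c|c|c|c|}
\hline
$t$ & $\log 2$ & $1$ & $2$ & $10$ & $100$\\
\hline
$G(t)$ & $0.5$ & $0.3679$ & $0.2707$ & $0.1251$ & $0.0399$\\
\hline
\end{tabular}
\end{center}

\begin{remark}
We have $G(0^+)=1$ and $G(t)\sim(2\pi t)^{-1/2}$ as $t\to\infty$. Hence $x_q/(\rho\log\rho)$ has a limiting distribution on $(0,\infty)$, with infinite mean. This distribution does not involve the ratio $\rho/\log q$ which governs the bias. The proof also shows that the least prime residue, divided by $\rho\log\rho$, is asymptotically exponential with mean $1$. For other work on small residues to composite moduli, see \cite{HVZ,SV}.
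\end{remark}

One might suspect that this early change of lead is an accident of the first few prime residues, after which the bias takes over. In fact there is no bias for a long time.

\begin{theorem}\label{thm fair}
Let $Q\to\infty$, suppose that $2^k\geq\log Q$ and $k\leq(\log Q)^c$, and put $X:=\exp((\log Q)^{2c})$. Uniformly for $\rho^2\leq x\leq X$, the distribution of
$$Y_q(x):=\frac{\Delta_q(x)}{\sqrt{\rho\,\pi(x)}}$$
over $q\in\A_k(Q)$ tends to the Gaussian of mean $0$ and variance $1$. Moreover, for almost all $q\in\A_k(Q)$ and for either choice of sign,
$$\frac1{\log X}\int_{\substack{2\leq x\leq X\\ \pm\Delta_q(x)>0}}\frac{dx}x=\frac12+o(1).$$
\end{theorem}

\begin{corollary}\label{cor}
Fix $A>0$, and let $1\leq K\leq(\log Q)^A$. As $Q\to\infty$, almost all of the odd squarefree $q\leq Q$ with $\rho(q)\geq K\log Q$ satisfy
$$x_q=\rho(q)(\log\rho(q))^{1+o(1)},$$
and each side leads on a logarithmic proportion $\frac12+o(1)$ of $[2,\exp((\log Q)^{2c})]$.
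\end{corollary}

With $K=\log\log Q$, for instance, this gives $\log\log x_q=o(\rho/\log q)$ for almost all of these moduli.

The following heuristic explains what happens. The bias is a sum of equal contributions from the characters $(\frac{\cdot}d)$ with $d\mid q$, $d>1$. However, a quadratic character of conductor $d$ should only begin to prefer the value $-1$ at primes larger than $d$. This is the transition in the symplectic one-level density of Katz and Sarnak \cite{KS}, which is known on average over all conductors \cite{OS,LOP}. The noise, on the other hand, comes from all the characters from the start. For $x\leq\sqrt q$ we therefore expect that
\begin{equation}\label{heur}
E_q(x):=\frac{\Delta_q(x)}{\sqrt x/\log x}\approx\#\{d\mid q:d\leq x\}+\sqrt{\rho\log x}\cdot\mathcal N,
\end{equation}
where $\mathcal N$ is a standard Gaussian. The race should stay fair until about $\sqrt\rho$ divisors of $q$ lie below $x$.

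This takes especially long if the prime factors of $q$ have similar sizes. Let $\B_k(y)$ be the set of products of $k$ distinct odd primes up to $y$. For this family we always assume that
\begin{equation}\label{regime}
Q:=y^k,\qquad k\to\infty,\qquad \log k=o(\log y),\qquad \log\log y=o(k);
\end{equation}
an example is $k=\lfloor\log y\rfloor$. Then $\rho=Q^{o(1)}$ and $\log Q=\rho^{o(1)}$, so under LI these races have density $1-\exp(-\rho^{1-o(1)})$. Almost all $q\in\B_k(y)$ have size $Q^{1-o(1)}$, and for $0<\eta<\frac12$ they have $\rho^{H(\eta)+o(1)}$ divisors up to $Q^\eta$, where
$$H(\eta):=-\frac{\eta\log\eta+(1-\eta)\log(1-\eta)}{\log2}.$$
Thus \eqref{heur} predicts changes of lead until $Q^{\eta_0}$, where $\eta_0=0.11002\ldots$ is the solution of $H(\eta_0)=\frac12$ in $(0,\frac12)$. We can prove that they occur throughout this range.

\begin{theorem}\label{thm power}
Assume \eqref{regime}, and fix $0<\eta'<\eta<\eta_0$. For almost all $q\in\B_k(y)$, the function $\Delta_q$ takes both signs in $[Q^{\eta'},Q^\eta]$. Moreover, uniformly for $\rho^2\leq x\leq Q^\eta$, each of the inequalities $\Delta_q(x)<0$ and $\Delta_q(x)>0$ holds for a proportion at least $\frac16-o(1)$ of $q\in\B_k(y)$.
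\end{theorem}

The eventual logarithmic mean of $E_q(x)$ is at least $\rho-1$ \cite{Fi}. Our last theorem shows that $E_q(x)$ reaches this order of magnitude between $q^{1/2-\epsilon}$ and $q^{1+\epsilon}$. The exponent in its first part is the one predicted by \eqref{heur}.

\begin{theorem}\label{thm size}
\emph{(a)} Assume \eqref{regime}, and fix $0<\eta<\frac12$ and $\epsilon>0$. For almost all $q\in\B_k(y)$,
$$\frac1{\log Q}\int_{\rho^2}^{Q^\eta}|E_q(x)|\frac{dx}x\leq\rho^{\max(\frac12,H(\eta))+\epsilon}.$$
\emph{(b)} Fix $A>1$. For every odd squarefree $q$ we have, as $\omega(q)\to\infty$,
$$\frac1{\log q^A}\int_{\rho^2}^{q^A}\max(E_q(x),0)\frac{dx}x\geq\Big(1-\frac1A-o(1)\Big)\frac\rho2.$$
\end{theorem}

\begin{remark}
Our results concern the beginning of the race. They are consistent with Fiorilli's theorem on $\delta(q;NR,R)$, and they do not remove its hypotheses on the zeros. We have not proved that the exponent $\eta_0$ is best possible. We also cannot treat an individual sequence such as the primorials, although \eqref{heur} suggests that \eqref{conj} fails for them too.
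\end{remark}

It seems likely that Fiorilli's prediction is the right one once the fair stage is discarded.

\begin{conjecture}
Assume \eqref{regime} and fix $\epsilon>0$. For almost all $q\in\B_k(y)$, the least $x\geq q^{\eta_0+\epsilon}$ with $\Delta_q(x)<0$ satisfies $\log\log x\asymp\rho/\log q$.
\end{conjecture}

\section{The first change of lead}

In this section we prove Theorem \ref{thm law}, by showing that the first prime residues of a random modulus form a Poisson process. The idea of averaging over the modulus to make Legendre symbols independent goes back to Erd\H os \cite{Er}; see \cite{TZ} for a recent use in a first passage problem.

The letters $p$ and $\ell$ denote primes, and $\pi_q(x)$ is the number of $p\leq x$ not dividing $q$. If $\omega(q)=k$, then by orthogonality
\begin{equation}\label{orth}
\Delta_q(x)=\pi_q(x)-\rho\,\pi(x;q,R)=-\sum_{\substack{d\mid q\\d>1}}\sum_{\substack{p\leq x\\p\nmid q}}\leg pd=-\sum_{\substack{d\mid q\\d>1}}\sum_{p\leq x}\leg pd+O(k\rho).
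\end{equation}
By GRH (see Theorems 13.1 and 13.7 of \cite{MV}), for $w\geq2$ and non-principal $\chi\bmod r$,
\begin{equation}\label{grh}
\pi(w)=\mathrm{Li}(w)+O(\sqrt w\log w),\qquad\sum_{p\leq w}\chi(p)\ll\sqrt w\log(rw).
\end{equation}
If the positive integer $n$ is not a square, then $\ell\mapsto(\frac n\ell)$ agrees on odd primes with a non-principal character modulo $4n$, so \eqref{grh} applies to it.

We first check that a typical modulus has few small prime factors and is not too close to $Q$.

\begin{lemma}\label{lem anatomy}
Let $z\geq k^{20}$, and put
$$L:=\log\frac{\log Q}{k\log k},\qquad M:=\log\frac{\log z}{\log k}.$$
There is an absolute constant $c_0>0$ with the following property. If $k\to\infty$ and $M\leq\min(c_0L,k)$, then almost every $q\in\A_k(Q)$ has at most $k/10$ prime factors up to $z$, and satisfies $q\leq(1-2k^{-2})Q$.
\end{lemma}

\begin{proof}
Since $M\geq\log20$, we may assume that $L$ is large. Put $u:=Q^{1/(2k)}$, so that $\sum_{k^2<\ell\leq u}1/\ell=L+O(1)$. Deleting $k$ terms changes this sum by at most $1/k$. If $n$ is a product of $k-1$ distinct primes from $(k^2,u]$, then $n\leq\sqrt Q$, and there are $\gg Q/(n\log Q)$ primes in $(u,Q/n]$. Hence
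\begin{equation}\label{lower}
\#\A_k(Q)\gg\frac Q{\log Q}\cdot\frac{(L/2)^{k-1}}{(k-1)!}\geq\frac Q{\log Q}\Big(\frac L{2k}\Big)^{k-1}.
\end{equation}

Let $\omega_z(n)$ count the prime factors of $n$ up to $z$, and let $\A'$ be the set of $q\in\A_k(Q)$ with $\omega_z(q)>k/10$. Let $\Sigma_j$ be the sum of $1/n$ over squarefree $n\leq Q$ with $\omega(n)=j$ and $\omega_z(n)\geq k/10-1$. Summing the inequality $\log Q\leq Q/q+\sum_{\ell\mid q}\log\ell$ over $q\in\A'$ and using Chebyshev's bound, we obtain
$$\#\A'\ll\frac Q{\log Q}(\Sigma_k+\Sigma_{k-1}).$$
We apply Rankin's trick with $\sigma:=1+k/\log Q$. Each term of $\Sigma_j$ satisfies
$$\frac1n\leq\frac{e^k}{n^{\sigma}}\Big(\frac kL\Big)^{\omega(n)-j}\Big(\frac LM\Big)^{\omega_z(n)-k/10+1},$$
and so
$$\Sigma_j\leq e^k\Big(\frac Lk\Big)^j\Big(\frac LM\Big)^{1-k/10}\prod_{\ell\leq z}\Big(1+\frac k{M\ell}\Big)\prod_{\ell>z}\Big(1+\frac k{L\ell^\sigma}\Big).$$
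The primes $\ell\leq k$ contribute a factor at most $\prod_{n\leq k}(2k/n)\leq(2e)^k$. We also have $\sum_{k<\ell\leq z}1/\ell=M+O(1)$ and
$$\sum_{\ell>z}\ell^{-\sigma}\leq\sum_{k<\ell\leq Q^{1/k}}\frac1\ell+O(1)=L+O(1).$$
Both products are therefore $e^{O(k)}$. Since $L/k\leq L/M$, a comparison with \eqref{lower} gives
$$\frac{\#\A'}{\#\A_k(Q)}\leq e^{O(k)}\Big(\frac LM\Big)^{2-k/10},$$
which is at most $e^{-k}$ for $k\geq40$ if $c_0$ is small enough.

Now suppose that $q\in\A_k(Q)\setminus\A'$ exceeds $(1-2k^{-2})Q$. Write $q=n\ell$ with $\ell>z$. Given $n$, the prime $\ell$ lies between $(1-2k^{-2})Q/n$ and $Q/n$, so by \eqref{grh} there are $\ll k^{-2}\pi(Q/n)$ choices for it. On the other hand, $n\ell'\in\A_k(Q)$ for at least $\pi(Q/n)-k\geq\frac12\pi(Q/n)$ primes $\ell'$, and each element of $\A_k(Q)$ arises in this way at most $k$ times. The sum of $\pi(Q/n)$ over the $n$ that occur is thus at most $2k\,\#\A_k(Q)$. So the number of such $q$ is $\ll\#\A_k(Q)/k$.
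\end{proof}

We now cut $\A_k(Q)$ into pieces with a product structure, similar to the boxes in \cite{Sm}. Divide $(z,\infty)$ into consecutive intervals of the form $(w,(1+k^{-3})w]$. We put two odd squarefree integers in the same \emph{cell} if they have the same prime factors up to $z$, and the same number of prime factors in each interval. A cell is \emph{good} if it is contained in $\A_k(Q)$ and its members have at most $k/10$ prime factors up to $z$. Since $(1-2k^{-2})(1+k^{-3})^k\leq1$, Lemma \ref{lem anatomy} shows that, under its hypotheses, the good cells cover almost all of $\A_k(Q)$. It is then enough to work with $q$ chosen uniformly from one good cell, provided that our estimates are uniform in the cell.

Fix a good cell. Let $q_0$ be the product of its prime factors up to $z$, and put $k_0:=\omega(q_0)\leq k/10$ and $\theta:=2^{k_0-k}$. Let $\mathcal P$ be the set of prime residues modulo $q_0$ (all primes, if $q_0=1$), and let $\nu(x)$ be its counting function. Every prime residue modulo $q$ lies in $\mathcal P$, and by \eqref{orth} and \eqref{grh},
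\begin{equation}\label{nu}
\nu(x)=2^{-k_0}\pi(x)+O\big(\sqrt x\log(z^kx)\big).
\end{equation}

\begin{lemma}\label{lem cell}
Fix $m\geq1$, and let $p_1,\dots,p_m\leq\exp(z^{1/20})$ be distinct elements of $\mathcal P$. For large $k$, the probability that they are all prime residues modulo $q$ is $\theta^m(1+O_m(z^{-1/5}))$.
\end{lemma}

\begin{proof}
Let $N$ be the number of primes in one of our intervals $(w,(1+k^{-3})w]$, and let $N'$ be the number of those $\ell$ among them with $(\frac{p_j}\ell)=1$ for every $j$. As $w\geq z\geq k^{20}$, we have $N\gg w/(k^3\log w)$ by \eqref{grh}. Apart from at most $m$ primes, the condition on $\ell$ is detected by $2^{-m}\sum_{n\mid p_1\cdots p_m}(\frac n\ell)$. Hence \eqref{grh} gives
$$N'=2^{-m}N+O_m\big(\sqrt w(z^{1/20}+\log w)\big)=2^{-m}N\big(1+O_m(z^{-1/4})\big).$$
The prime factors of $q$ in this interval are drawn without replacement, independently of the other intervals. Given that the previous draws were successful, each of the $k-k_0$ draws succeeds with a probability of the form
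$$\frac{N'-i}{N-i}=2^{-m}\big(1+O_m(z^{-1/4})\big),\qquad0\leq i<k.$$
We multiply these and use $kz^{-1/4}\leq z^{-1/5}$.
\end{proof}

The next lemma is a case of the ballot theorem \cite{Ta}, and we include the short computation.

\begin{lemma}\label{lem ballot}
Let $T_1<T_2<\cdots$ be the points of a Poisson process of intensity $1$ on $(0,\infty)$. For $t>0$ and $n:=\lfloor t\rfloor$,
$$\P[T_j>\min(j,t)\text{ for }1\leq j\leq n+1]=G(t).$$
\end{lemma}

\begin{proof}
The event says that for some $i\leq n$ there are exactly $i$ points in $(0,t]$, and that $T_j>j$ for $j\leq i$. For a given $i$ this has probability $e^{-t}V_i(t)$, where $V_0=1$ and $V_i(t)$ is the volume of the set of $t_1<\dots<t_i\leq t$ with $t_j>j$ for all $j$. For $t\geq i\geq1$ we find by induction that
$$V_i(t)=\int_i^tV_{i-1}(s)\,ds=\frac{t^i}{i!}-\frac{t^{i-1}}{(i-1)!}.$$
The sum over $0\leq i\leq n$ telescopes to $t^n/n!$.
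\end{proof}

\begin{proof}[Proof of Theorem \ref{thm law}]
Take $z=k^{20}$. Then $M=\log20$ and $L\geq\log(1/c)$, so Lemma \ref{lem anatomy} applies if $c$ is small. Let $q$ be uniform in a good cell, and put $X_0:=\rho\log\rho$. For fixed $u>0$ we have $\pi(uX_0)\sim u\rho$. Since $\theta^{-1}\geq\rho^{9/10}$, it follows from \eqref{nu} that
$$\nu(uX_0)=(u+o(1))\theta^{-1}.$$
Also $uX_0\leq e^k=\exp(z^{1/20})$ for large $k$.

Fix disjoint bounded intervals $(a_i,b_i]\subset(0,\infty)$, finite in number, and let $N_i$ count the prime residues modulo $q$ in $(a_iX_0,b_iX_0]$. By Lemma \ref{lem cell}, for fixed integers $m_i\geq0$,
$$\E\Big[\prod_iN_i(N_i-1)\cdots(N_i-m_i+1)\Big]\longrightarrow\prod_i(b_i-a_i)^{m_i}.$$
By the method of moments, the $N_i$ converge to independent Poisson variables with means $b_i-a_i$. Thus if $r_1<r_2<\cdots$ are the prime residues modulo $q$, and $n:=\lfloor t\rfloor$, then $(r_1,\dots,r_{n+1})/X_0$ converges in distribution to $(T_1,\dots,T_{n+1})$.

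The function $\Delta_q$ decreases only at the $r_j$, and $\Delta_q(r_j)=\pi_q(r_j)-j\rho$. Let $s_j$ be the least $x$ with $\pi_q(x)\geq j\rho$. For fixed $j$ we have $s_j=(j+o(1))X_0$, uniformly in $q$. Now $x_q>tX_0$ if and only if, for every $j$,
$$r_j\geq s_j\qquad\text{or}\qquad r_j>tX_0.$$
For large $k$ we have $s_{n+1}>tX_0$. The condition for $j=n+1$ then reads $r_{n+1}>tX_0$, and it implies all the later ones. Our event is therefore that $r_j/X_0>\min(j,t)+o(1)$ for $1\leq j\leq n+1$. As the $T_j$ have continuous distributions, its probability tends to $G(t)$ by Lemma \ref{lem ballot}.
\end{proof}

\section{A central limit theorem with mean zero}

To prove Theorem \ref{thm fair} we take $z$ much larger. The error in Lemma \ref{lem cell} then becomes so small that we can treat the primes up to $X$ as independent, while GRH controls the characters modulo $q_0$.

\begin{proof}[Proof of Theorem \ref{thm fair}]
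Take $z:=\exp((\log Q)^{3c})$. For large $Q$ we have $z\geq k^{20}$, $L\geq\frac12\log\log Q$ and $M\leq3c\log\log Q\leq k$. So Lemma \ref{lem anatomy} applies if $c$ is small, and we may take $q$ uniform in a good cell.

For $p\in\mathcal P$, let $\xi_p$ be $1$ if $p$ is a prime residue modulo $q$, and $0$ otherwise. For $\rho^2\leq x\leq X$ define
$$U(x):=\sqrt{\frac\rho{\pi(x)}}\sum_{\substack{p\in\mathcal P\\p\leq x}}(\xi_p-\theta).$$
Since $\rho\theta=2^{k_0}\leq\rho^{1/10}$, equations \eqref{orth} and \eqref{nu} give
$$Y_q(x)+U(x)=\frac{\pi_q(x)-2^{k_0}\nu(x)}{\sqrt{\rho\,\pi(x)}}\ll\rho^{-2/5}k(\log z)^{3/2}\leq(\log Q)^{-2/5+6c}=o(1).$$
The same estimate shows that $\theta\nu(x)\sim\pi(x)/\rho$.

Fix $m$, and let $x_1,\dots,x_m\in[\rho^2,X]$. Expand $\E[U(x_1)\cdots U(x_m)]$ and apply Lemma \ref{lem cell}. We see that replacing the $\xi_p$ by independent Bernoulli variables of mean $\theta$ changes this moment by
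$$\ll_m(\rho X)^{m/2}z^{-1/5}=o(1).$$
After this replacement, $U(x)$ has mean zero, and for $x\leq x'$ the covariance of $U(x)$ and $U(x')$ is $(1+o(1))\sqrt{\pi(x)/\pi(x')}$. The cumulants of such a Bernoulli variable are $O_m(\theta)$, so for $m\geq3$ the joint cumulant of $U(x_1),\dots,U(x_m)$ is
$$\ll_m\theta\,\nu\big(\min_jx_j\big)\prod_{j=1}^m\sqrt{\frac\rho{\pi(x_j)}}\ll\Big(\frac\rho{\pi(\rho^2)}\Big)^{m/2-1}=o(1).$$
By the method of moments, $Y_q(x)$ converges to a standard Gaussian. Moreover, if $x'/x\to\infty$, then $(Y_q(x),Y_q(x'))$ converges to a pair of independent standard Gaussians.

Let $D_q$ be the normalized integral in the theorem. The range $x\leq\rho^2$ contributes $O(k/\log X)=o(1)$ to it, so $\E[D_q]\to\frac12$. In $D_q^2$, the pairs with $|\log(x'/x)|\leq\sqrt{\log X}$ contribute $o(1)$, so $\E[D_q^2]\to\frac14$. Chebyshev's inequality completes the proof.
\end{proof}

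\begin{proof}[Proof of Corollary \ref{cor}]
The moduli in question form the union of the $\A_k(Q)$ with $k\geq k_1$, where $k_1\asymp_A\log\log Q$ is the least integer with $2^{k_1}\geq K\log Q$. By \eqref{lower} there are at least $Q(\log Q)^{-O_A(1)}$ of them. Since $\sum_{q\leq Q}2^{\omega(q)}\ll Q\log Q$, those with more than $(\log Q)^c$ prime factors are negligible. Theorems \ref{thm law} and \ref{thm fair} apply uniformly to the remaining $k$.
\end{proof}

\section{A longer range using the quadratic large sieve}\label{sec power}

We now turn to Theorem \ref{thm power}, and assume \eqref{regime} throughout the section. Here $x$ may be far larger than every prime factor of $q$, so the cancellation has to come from many prime factors at once. We begin by making them independent.

\begin{lemma}\label{lem colour}
Place each odd prime up to $y$ in one of $k$ classes $P_1,\dots,P_k$, uniformly and independently. There is a quantity $\beta=y^{-1/2+o(1)}$ such that, with probability $1-o(1)$, we have for all $i\leq k$ and $1\leq n\leq Q$ that
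\begin{equation}\label{beta}
\#P_i\geq\frac{\pi(y)}{2k},\qquad\bigg|\frac1{\#P_i}\sum_{\ell\in P_i}\leg n\ell-1_{n=\square}\bigg|\leq\beta.
\end{equation}
\end{lemma}

\begin{proof}
By Hoeffding's inequality, $\sum_{\ell\in P_i}(\frac n\ell)$ differs from its mean by more than $\sqrt y\log Q$ with probability at most $2\exp(-2\log^2Q)$. With probability $1-o(1)$ this happens for no pair $(i,n)$. As $k$ and $\log Q$ are $y^{o(1)}$, the case $n=1$ gives the first inequality. If $n$ is not a square, then the mean is $O(\sqrt y\log Q)$ by \eqref{grh}. If $n$ is a square, then the sum is $\#P_i+O(\log Q)$. We may thus take $\beta$ to be a constant multiple of $k(\log y)(\log Q)/\sqrt y$.
\end{proof}

Choose $\ell_i\in P_i$ uniformly and independently, and put $q=\ell_1\cdots\ell_k$. If we condition only on the classes being non-empty, then by symmetry $q$ is uniform in $\B_k(y)$. Conditioning further on \eqref{beta} changes probabilities by $o(1)$. We may therefore fix classes satisfying \eqref{beta}; all our estimates will be uniform in this choice.

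For $I\subset\{1,\dots,k\}$ we put
$$d_I:=\prod_{i\in I}\ell_i,\qquad S_I(x):=\frac1{\sqrt{\pi(x)}}\sum_{p\leq x}\leg p{d_I}.$$
For $\rho^2\leq x\leq Q$, equations \eqref{orth} and \eqref{grh} give
\begin{equation}\label{YS}
Y_q(x)=-\frac1{\sqrt\rho}\sum_{I\neq\emptyset}S_I(x)+o(1),\qquad S_I(x)\ll\log^2Q=\rho^{o(1)}\quad(I\neq\emptyset).
\end{equation}
We will often use the standard bound $\#\{I:|I|\leq\alpha k\}\leq\rho^{H(\alpha)}$ for $0<\alpha\leq\frac12$.

Small sets $I$ will be handled by \eqref{YS}. For those with $d_I$ well above $x$, we show that the $S_I$ are nearly orthogonal. The tool is Theorem 1 of \cite{HB}.

\begin{theorem}[Heath-Brown]\label{thm HB}
For $D,N\geq1$, $\epsilon>0$ and complex numbers $a_n$,
$$\sideset{}{^*}\sum_{d\leq D}\bigg|\sideset{}{^*}\sum_{n\leq N}a_n\leg nd\bigg|^2\ll_\epsilon(DN)^\epsilon(D+N)\sideset{}{^*}\sum_{n\leq N}|a_n|^2,$$
where the sums run over odd squarefree positive integers.
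\end{theorem}

\begin{lemma}\label{lem second}
Fix $0<\eta<\eta_1<\frac12$, and let $\rho^2\leq x\leq Q^\eta$. Uniformly over all families $\mathcal J$ of sets $I$ with $|I|>\eta_1k$,
$$\E\Big[\Big(\sum_{I\in\mathcal J}S_I(x)\Big)^2\Big]\leq\rho^{o(1)}\,\#\mathcal J.$$
\end{lemma}

\begin{proof}
We may assume that $\mathcal J$ is non-empty. Fix $0<\kappa<\frac14$ and expand the square. At most $\rho^{H(2\kappa)}\#\mathcal J$ pairs $(I,I')$ have a symmetric difference of size at most $2\kappa k$, and by \eqref{YS} each contributes at most $\rho^{o(1)}$.

For any other pair we may assume that $B:=I\setminus I'$ has $|B|>\kappa k$. Put $C:=I\cap I'$. Since $S_{I'}$ does not involve the $\ell_i$ with $i\in B$, we can average over these first. This gives $\E[S_IS_{I'}]=\E[TS_{I'}]$, where
$$T:=\frac1{\sqrt{\pi(x)}}\sum_{p\leq x}b_p\leg p{d_C},\qquad b_p:=\prod_{i\in B}\E\Big[\leg p{\ell_i}\Big].$$
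By \eqref{beta} we have $b_p^2\leq\beta^{2|B|}\leq Q^{o(1)}y^{-|B|}$. The integer $d_C$ is odd, squarefree and at most $y^{|C|}$, and it takes each value with probability at most $(2k/\pi(y))^{|C|}\leq Q^{o(1)}y^{-|C|}$. We bound the term $p=2$ trivially and apply Theorem \ref{thm HB} to the rest, obtaining
$$\E[T^2]\leq Q^{o(1)}y^{-|C|}(y^{|C|}+x)y^{-|B|}=Q^{o(1)}\big(y^{-|B|}+xy^{-|I|}\big)\leq Q^{-\min(\kappa,\,\eta_1-\eta)+o(1)}.$$
Thus $\E[S_IS_{I'}]$ is bounded by a fixed negative power of $Q$. There are at most $\rho^2=Q^{o(1)}$ such pairs, so together they contribute $o(1)$. The lemma follows on letting $\kappa\to0$.
\end{proof}

The main part of $Y_q(x)$ comes from the family $\mathcal I$ of sets with $|I|>0.45k$, of which there are $(1-o(1))\rho$. Define
$$Z(x):=-\frac1{\sqrt\rho}\sum_{I\in\mathcal I}S_I(x).$$

\begin{lemma}\label{lem approx}
Fix $0<\eta<\eta_0$. Uniformly for $\rho^2\leq x\leq Q^\eta$, we have $\E[(Y_q(x)-Z(x))^2]=o(1)$.
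\end{lemma}

\begin{proof}
Fix $\eta_1\in(\eta,\eta_0)$. In \eqref{YS}, the sets with $|I|\leq\eta_1k$ contribute at most $\rho^{H(\eta_1)-1/2+o(1)}=o(1)$ to $Y_q(x)$. By Lemma \ref{lem second}, the contribution of those with $\eta_1k<|I|\leq0.45k$ has mean square at most $\rho^{H(0.45)-1+o(1)}=o(1)$.
\end{proof}

\begin{lemma}\label{lem moments}
Fix $m\geq1$ and $\eta>0$ with $m\eta<0.45$. Uniformly for $x_1,\dots,x_m\in[\rho^2,Q^\eta]$,
$$\E[Z(x_1)\cdots Z(x_m)]=\sum_\Pi\prod_{\{j,j'\}\in\Pi}\sqrt{\frac{\pi(\min(x_j,x_{j'}))}{\pi(\max(x_j,x_{j'}))}}+o(1),$$
where $\Pi$ runs over the partitions of $\{1,\dots,m\}$ into pairs.
\end{lemma}

\begin{proof}
By the independence of the $\ell_i$, the moment equals
$$\frac{(-1)^m}{\sqrt{\pi(x_1)\cdots\pi(x_m)}}\sum_{p_1\leq x_1,\dots,p_m\leq x_m}F(p_1,\dots,p_m),$$
where
$$F(p_1,\dots,p_m):=\rho^{-m/2}\sum_{I_1,\dots,I_m\in\mathcal I}\ \prod_{i=1}^k\E\Big[\leg{n_i}{\ell_i}\Big],\qquad n_i:=\prod_{j:\,i\in I_j}p_j\leq Q.$$

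Suppose first that some $p_j$ occurs only once in the tuple. Then $n_i$ is a non-square for every $i\in I_j$, and so $|F|\leq\rho^{m/2}\beta^{0.45k}$ by \eqref{beta}. These tuples contribute at most $Q^{(m\eta-0.45)/2+o(1)}=o(1)$.

Suppose next that the tuple consists of $r$ distinct primes, each occurring at least twice. Exactly $2^{m-r}$ subsets $J\subset\{1,\dots,m\}$ make $\prod_{j\in J}p_j$ a square. Choosing arbitrary sets $I_1,\dots,I_m$ amounts to choosing the subset $\{j:i\in I_j\}$ for each $i$. Hence at most $\rho^{m-r}$ terms in the sum defining $F$ have every $n_i$ a square. As $k\beta\to0$, the other terms add up in absolute value to at most
$$(2^{m-r}+2^m\beta)^k-2^{(m-r)k}=o(\rho^{m-r}).$$
In particular $F\ll\rho^{m/2-r}$. A prime which occupies the set of positions $J$ can be chosen in at most
$$\pi\big(\min_{j\in J}x_j\big)\leq\pi(\rho^2)^{1-|J|/2}\prod_{j\in J}\sqrt{\pi(x_j)}$$
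ways. The tuples with a given $r$ therefore contribute $\ll_m(\rho/\pi(\rho^2))^{m/2-r}$, which is $o(1)$ if $r<m/2$.

Finally, if $r=m/2$, then the tuple determines a partition $\Pi$ into pairs. All the $n_i$ are squares precisely when $I_j=I_{j'}$ for each $\{j,j'\}\in\Pi$. There are $(\#\mathcal I)^{m/2}=(1-o(1))\rho^{m/2}$ such terms, each between $(1-\beta)^k$ and $1$, so $F=1+o(1)$. The number of tuples belonging to $\Pi$ is $(1+o(1))\prod_{\{j,j'\}\in\Pi}\pi(\min(x_j,x_{j'}))$, and this gives the main term.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm power}]
Since $4\eta_0<0.45$, Lemma \ref{lem moments} applies with $m\leq4$ in the whole range.

Fix a large integer $J$, and put $x_j:=Q^{\eta'+j(\eta-\eta')/J}$ for $1\leq j\leq J$. Define $\mu_m:=\frac1J\sum_jZ(x_j)^m$. By Lemma \ref{lem moments},
$$\E[\mu_1^2]=\frac1J+o(1),\qquad\E[(\mu_2-1)^2]=\frac2J+o(1),\qquad\E[\mu_4]=3+o(1).$$
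Together with Lemma \ref{lem approx} and Markov's inequality, this shows that outside an event of probability $O(J^{-1/4})+o(1)$,
$$|\mu_1|\leq J^{-1/4},\qquad\mu_2\geq\tfrac12,\qquad\mu_4\leq J^{1/4},\qquad\max_j|Y_q(x_j)-Z(x_j)|\leq J^{-1/4}.$$
H\"older's inequality then gives
$$\frac1J\sum_j|Z(x_j)|\geq\mu_2^{3/2}\mu_4^{-1/2}\geq2^{-3/2}J^{-1/8}.$$
If the $Y_q(x_j)$ were all non-negative or all non-positive, the left side would be at most $|\mu_1|+2J^{-1/4}\leq3J^{-1/4}$. This is impossible for large $J$, and the first assertion follows on letting $J\to\infty$.

For the second assertion we use the Chebyshev--Markov--Stieltjes minorant
$$f(u):=-\tfrac14u(u-1)^2(2u+3)=1-\tfrac14(u+1)^2(2u^2-5u+4).$$
We have $f\leq0$ on $[0,\infty)$ and $f\leq1$ everywhere, and $\E[f(\mathcal N/\sqrt3)]=\frac16$ for a standard Gaussian $\mathcal N$. The first four moments of $Z(x)$ tend to those of $\mathcal N$. So for fixed $0<\epsilon<1$ and either sign,
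$$\P[\pm Z(x)<-\epsilon]\geq\E\Big[f\Big(\frac{\pm Z(x)+\epsilon}{\sqrt3}\Big)\Big]=\frac16+O(\epsilon)+o(1).$$
By Lemma \ref{lem approx} the same lower bound holds for $\P[\pm Y_q(x)<0]$, and we let $\epsilon\to0$.
\end{proof}

\begin{remark}
If $\rho^2\leq x=Q^{o(1)}$, then Lemma \ref{lem moments} applies for every $m$. In this range $Y_q(x)$ is therefore asymptotically a standard Gaussian over $q\in\B_k(y)$.
\end{remark}

\section{The size of the bias}

It remains to prove Theorem \ref{thm size}. The upper bound follows from the lemmas of Section \ref{sec power}. The lower bound comes from the familiar positivity of the Fej\'er kernel in the explicit formula; see \cite{Su} for related forms of Chebyshev's bias with a fixed character.

\begin{proof}[Proof of Theorem \ref{thm size}, part (a)]
We use the random modulus of Section \ref{sec power}. Fix $\eta_1\in(\eta,\frac12)$ with $H(\eta_1)<H(\eta)+\epsilon/2$. We have $E_q(x)\ll\sqrt{\rho\log x}\,|Y_q(x)|$. Applying \eqref{YS} to the sets with $|I|\leq\eta_1k$ and Lemma \ref{lem second} to all the others, we get
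$$\E[|E_q(x)|]\leq\rho^{o(1)}\big(\rho^{H(\eta_1)}+\rho^{1/2}\big),$$
uniformly for $\rho^2\leq x\leq Q^\eta$. We integrate against $dx/x$ and apply Markov's inequality.
\end{proof}

\begin{lemma}\label{lem weil}
Let $q$ be odd and squarefree with $k$ prime factors, and let $d\mid q$, $d>1$. For $V\geq2$ and $w(u):=u(V-u)e^{-u/2}$,
$$\sum_{\substack{p\leq e^V\\p\nmid q}}\leg pd w(\log p)\leq\frac V2\log d-\frac{V^2}4+O(kV).$$
\end{lemma}

\begin{proof}
The character $\chi=(\frac\cdot d)$ is real and primitive. We apply Weil's explicit formula (Theorem 12.13 of \cite{MV}) to $\max(V-|u|,0)$, whose Fourier transform is $h(t)=(2\sin(tV/2)/t)^2$. Writing $\chi(-1)=(-1)^a$ with $a\in\{0,1\}$, and $\frac12+i\gamma$ for the non-trivial zeros of $L(s,\chi)$, we obtain
$$\sum_\gamma h(\gamma)=V\log\frac d\pi+\frac1{2\pi}\int_{\mathbb R}h(t)\,\Re\frac{\Gamma'}\Gamma\Big(\frac14+\frac a2+\frac{it}2\Big)dt-2\sum_{n\leq e^V}\frac{\Lambda(n)\chi(n)}{\sqrt n}(V-\log n).$$
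The left side is non-negative by GRH, and the integral is $O(V)$. In the last sum, the powers of primes dividing $q$ contribute $O(kV)$, and the cubes and higher powers contribute $O(V)$. By Mertens' estimate, the squares of the remaining primes contribute
$$\sum_{\substack{p\leq e^{V/2}\\p\nmid q}}\frac{\log p}p(V-2\log p)=\frac{V^2}4+O(kV).$$
What is left is the sum in the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm size}, part (b)]
Take $V:=A\log q$, and note that $k=\omega(q)=o(V)$. We sum Lemma \ref{lem weil} over $d$, using \eqref{orth} and $\sum_{d\mid q}\log d=\frac\rho2\log q$. This gives
$$\int_{2^-}^{e^V}w(\log x)\,d\Delta_q(x)\geq\Big(1-\frac1A-o(1)\Big)\frac{\rho V^2}4.$$
Since $w(V)=0$, integration by parts turns the left side into
$$\int_{\log2}^VE_q(e^u)W(u)\,du,\qquad W(u):=-\frac{e^{u/2}w'(u)}u=(V-u)\Big(\frac12-\frac1u\Big)+1.$$
For $u\leq2$ we have $E_q(e^u)W(u)\ll\rho V$. For $2\leq u\leq V$ we have $0\leq W(u)\leq V/2$. Moreover $\Delta_q(x)\leq\pi(x)$, so $\max(E_q(e^u),0)\ll e^{u/2}$. The range $u\leq2\log\rho$ therefore contributes at most $O(\rho V)$, and we conclude that
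$$\frac V2\int_{2\log\rho}^V\max(E_q(e^u),0)\,du\geq\Big(1-\frac1A-o(1)\Big)\frac{\rho V^2}4.$$
Dividing by $V^2/2$ finishes the proof.
\end{proof}

\end{document}
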